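\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\operatorname{\mathsf E}}
\newcommand{\PP}{\operatorname{\mathsf P}}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F_+^3}
\newcommand{\tPi}{\tilde\Pi}
\newcommand{\vp}{\varepsilon}

\title{On the Pinelis refinement of the Bennett--Hoeffding inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Pinelis's theorem that a sum of independent random variables bounded from above is dominated by a Gaussian plus a centered Poisson variable, for all moment functions $f$ with $f$ and $f''$ nondecreasing and convex. The normalized Taylor remainder of such an $f$ is convex. A chord of it bounds each summand from above, and supporting lines bound the Gaussian--Poisson variable from below. No extremal problem, interpolation of distributions, limit transition or computer algebra is needed.
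\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{intro}

Consider the sum $S:=X_1+\dots+X_n$ of independent random variables (r.v.'s) that have nonpositive means and are almost surely (a.s.) bounded from above by a number $y>0$. If $\sum_i\E X_i^2\le\sigma^2$, then
\begin{equation}\label{eq:BH}
\E e^{\lambda S}\le\exp\Big\{\sigma^2\,\frac{e^{\lambda y}-1-\lambda y}{y^2}\Big\}
\quad\text{for all }\lambda>0.
\end{equation}
This is the estimate behind the tail inequality of Bennett \cite{bennett} and Hoeffding \cite{hoeff}.

Write $x_+:=\max(0,x)$ and $x_+^p:=(x_+)^p$. Under the further condition $\sum_i\E(X_i)_+^3\le\vp\sigma^2y$ with $\vp\in(0,1)$, Pinelis and Utev \cite{PU} sharpened \eqref{eq:BH} to
\begin{equation}\label{eq:PU}
\E e^{\lambda S}\le\exp\Big\{(1-\vp)\sigma^2\,\frac{\lambda^2}2
+\vp\sigma^2\,\frac{e^{\lambda y}-1-\lambda y}{y^2}\Big\}.
\end{equation}
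Both bounds are themselves exponential moments of r.v.'s.

\begin{definition}
For $a\ge0$ and $\theta\ge0$, denote by $\Gamma_a$ a centered normal r.v.\ with variance $a$, and by $\Pi_\theta$ a Poisson r.v.\ with mean $\theta$, independent of $\Gamma_a$. In particular, $\Gamma_0=\Pi_0=0$. Put $\tPi_\theta:=\Pi_\theta-\theta$.
\end{definition}

In this notation, \eqref{eq:BH} compares $S$ with $y\tPi_{\sigma^2/y^2}$, and \eqref{eq:PU} compares it with $\Gamma_{(1-\vp)\sigma^2}+y\tPi_{\vp\sigma^2/y^2}$. It has been known since the work of Eaton \cite{eaton} that such comparisons give better tail bounds when they hold for more than the exponential functions. Bentkus \cite{bentkus} proved the first comparison for the functions $u\mapsto(u-t)_+^2$. Pinelis \cite{pin09,pin14} proved the second for all $f$ such that $f$ and $f''$ are nondecreasing and convex. His proof deforms a two-point distribution continuously into a Gaussian--Poisson one, and it leads to polynomial inequalities that were checked in \cite{pin09} by computer.

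The purpose of this note is to derive Pinelis's theorem directly from Taylor's formula and Jensen's inequality. The theorem is his; only the proof is offered as new.

\section{Statements of the main results}\label{results}

As in \cite{pin09}, the class of moment functions is
\[
\F:=\{f\in C^2(\R)\colon f\text{ and }f''\text{ are nondecreasing and convex}\}.
\]
Together with any $f$, it contains all the shifts $f(w+\cdot)$, $w\in\R$.

\begin{remark}\label{rem:exist}
Each $f\in\F$ is the sum of an affine function and a nonnegative one. So $\E f(\xi)$ is defined in $(-\infty,\infty]$ for every integrable r.v.\ $\xi$. Also, by Tonelli's theorem,
\[
\E f(W+\xi)=\int_\R\E f(w+\xi)\,\PP(W\in dw)
\]
for independent integrable $W$ and $\xi$. No growth condition on $f$ will be needed.
\end{remark}

\begin{theorem}[{Pinelis \cite[Theorem~2.1]{pin09}}]\label{th:main}
Fix positive numbers $\sigma$, $y$, $\beta$ with $\vp:=\beta/(\sigma^2y)\in(0,1)$. Let $S$ be the sum of independent r.v.'s $X_1,\dots,X_n$ that satisfy $\E X_i\le0$ and $X_i\le y$ a.s.\ for each $i$, and
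\[
\sum_i\E X_i^2\le\sigma^2,\qquad \sum_i\E(X_i)_+^3\le\beta.
\]
Then every $f\in\F$ satisfies
\begin{equation}\label{eq:main}
\E f(S)\le\E f\big(\Gamma_{(1-\vp)\sigma^2}+y\tPi_{\vp\sigma^2/y^2}\big).
\end{equation}
\end{theorem}

The functions $u\mapsto(u-t)_+^3$ lie in $\F$. Hence Markov's inequality gives the tail bound of \cite{pin09}.

\begin{corollary}
In the setting of Theorem~\ref{th:main}, for every real $x$,
\[
\PP(S\ge x)\le\inf_{t<x}
\frac{\E\big(\Gamma_{(1-\vp)\sigma^2}+y\tPi_{\vp\sigma^2/y^2}-t\big)_+^3}{(x-t)^3}.
\]
\end{corollary}

For the optimality of \eqref{eq:main}, which is not revisited here, see \cite[Propositions~2.3 and 2.5]{pin09}. Theorem~\ref{th:main} is proved in Section~\ref{proofs}, which uses no result from the works cited.

\section{Comparison with earlier proofs}\label{comp}

\subsection{The original proof}

The argument in \cite{pin09} has four parts.
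\begin{enumerate}
\item[(i)] For $f(u)=(u-t)_+^3$, an extremal problem is solved, which reduces each summand to a two-point r.v.\ (Lemmas~4.1--4.4 there).
\item[(ii)] The two-point r.v.\ is deformed into a Gaussian--Poisson one, and the expectation is differentiated along the way. The sign of the derivative comes from a piecewise polynomial inequality in three variables. It has eight cases, seven of them checked by Mathematica (Lemmas~4.8 and 4.10).
\item[(iii)] The bound is shown to be monotone in $\sigma$ and $\beta$, by Bentkus's inequality and a limit transition (Lemma~4.7).
\item[(iv)] The result is carried over to all of $\F$ by approximation (Lemma~4.5).
\end{enumerate}
The journal version \cite{pin14}, as its abstract states, relies on a method of ``infinitesimal spin-off'' and on certificates of positivity.

Below, (i) and (ii) are replaced by the observation that one explicit number lies between $\E f(X_i)$ and its Gaussian--Poisson counterpart. Part (iii) is avoided by sharing $\sigma^2$ and $\beta$ among the summands at the outset. Part (iv) does not arise, since a general $f\in\F$ is treated directly.

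\subsection{Related ideas}

For $f(u)=e^{\lambda u}$, our Lemma~\ref{lem:upper} is the known one-summand estimate that leads to \eqref{eq:PU}; cf.\ \cite{PU} and \cite[Theorem~1]{light}. For the same $f$, our Lemma~\ref{lem:lower} is the inequality $1+z\le e^z$. The scheme is thus the classical one, and the point is that this last step survives for all $f\in\F$.

The closest results for general $f$ concern infinitely divisible laws. For $f$ with convex $f''$, Utev \cite{utev} bounded $\E f(S)$ for centered summands by means of the accompanying compound Poisson law; see \cite[Theorem~A]{pin15} for the precise conditions, and \cite{rosenthal26} for a recent proof for power functions. Infinitely divisible laws can in turn be compared through their L\'evy characteristics \cite{BR,pin15}, and the function $h$ defined in \eqref{eq:h} appears in \cite{pin15} in that role. This line of work suggested the intermediate number in our lemmas, which is $f(0)+(Lf)(0)$ for the generator $L$ of a Gaussian--Poisson process. However, a proof along that line needs Utev's theorem and then a differentiation along a family of laws. Lemma~\ref{lem:lower} needs only the first three moments of the normal and Poisson distributions.

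The individual tools are standard. Inequality \eqref{eq:three} is a moment bound of the Markov--Krein type \cite{KS}. The way its Gaussian and Poisson cases are combined is close to the inequality $\E f(\xi+\eta)+f(0)\ge\E f(\xi)+\E f(\eta)$ of Cox and Kemperman \cite{CK}, for independent centered $\xi,\eta$ and convex $f''$. Replacing the summands one at a time is Lindeberg's device, also used in \cite{pin09}.

\section{Proofs}\label{proofs}

Two lemmas are stated in Subsection~\ref{proofs1}, where the theorem is deduced from them. They are proved in Subsection~\ref{proofs2}.

\subsection{Statements of lemmas, and proof of the theorem}\label{proofs1}

Fix $y>0$. For $f\in\F$, Taylor's formula reads
\begin{equation}\label{eq:h}
f(u)=f(0)+f'(0)u+u^2h(u),\qquad h(u):=\int_0^1(1-s)f''(su)\,ds.
\end{equation}
Since $f''$ is nonnegative, nondecreasing and convex, so is $h$. Also, $h(0)=f''(0)/2$.

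\begin{lemma}\label{lem:upper}
Let $f\in\F$ and $a,b\ge0$. If $X\le y$ a.s., $\E X\le0$, $\E X^2\le a+b$ and $\E X_+^3\le by$, then
\[
\E f(X)\le f(0)+a\,h(0)+b\,h(y).
\]
\end{lemma}

\begin{lemma}\label{lem:lower}
Let $f\in\F$ and $a,b\ge0$. Then
\[
f(0)+a\,h(0)+b\,h(y)\le\E f\big(\Gamma_a+y\tPi_{b/y^2}\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Choose numbers $v_i\ge\E X_i^2$ with $\sum_iv_i=\sigma^2$, and put $t_i:=\E(X_i)_+^3/y$. Then $t_i\le v_i$, because $X_i\le y$ a.s. Since $\sum_it_i\le\vp\sigma^2\le\sum_iv_i$, there are $b_i\in[t_i,v_i]$ with $\sum_ib_i=\vp\sigma^2$. The numbers $a_i:=v_i-b_i$ are nonnegative, with sum $(1-\vp)\sigma^2$.

Take r.v.'s $Y_i$ distributed as $\Gamma_{a_i}+y\tPi_{b_i/y^2}$, independent of one another and of $X_1,\dots,X_n$. The two lemmas, applied to $a_i$, $b_i$ and $f(w+\cdot)$, give
\[
\E f(w+X_i)\le\E f(w+Y_i)\quad\text{for all }w\in\R.
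\]
Integrate this with respect to the law of $\sum_{j<i}Y_j+\sum_{j>i}X_j$. By Remark~\ref{rem:exist}, the result is $\E f(T_{i-1})\le\E f(T_i)$, where $T_i:=\sum_{j\le i}Y_j+\sum_{j>i}X_j$. Hence $\E f(T_0)\le\E f(T_n)$. This is \eqref{eq:main}, because $T_0=S$ and $T_n$ is distributed as $\Gamma_{(1-\vp)\sigma^2}+y\tPi_{\vp\sigma^2/y^2}$.
\end{proof}

\subsection{Proofs of the lemmas}\label{proofs2}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
One has
\[
h(u)\le h(0)+\frac{h(y)-h(0)}y\,u_+\quad\text{for all }u\le y,
\]
by monotonicity if $u\le0$ and by convexity if $0\le u\le y$. So, by \eqref{eq:h},
\[
\E f(X)\le f(0)+f'(0)\E X+h(0)\E X^2+\frac{h(y)-h(0)}y\,\E X_+^3.
\]
The coefficients of the three moments are nonnegative. Hence the right-hand side is at most
\[
f(0)+(a+b)\,h(0)+b\,\big(h(y)-h(0)\big)=f(0)+a\,h(0)+b\,h(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
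Let $Z$ be any r.v.\ with $\E|Z|^3<\infty$, $\E Z=0$ and $\E Z^3=c\E Z^2$, where $c\in\R$. The convex function $h$ has a supporting line at $c$: for some real $k$, one has $h(u)\ge h(c)+k(u-c)$ for all $u$. Since $\E Z^2(Z-c)=0$, it follows from \eqref{eq:h} that
\begin{equation}\label{eq:three}
\E f(Z)\ge f(0)+h(c)\E Z^2.
\end{equation}

For $Z=\Gamma_a$ one can take $c=0$. Then \eqref{eq:three}, applied to $f(w+\cdot)$, becomes
\begin{equation}\label{eq:gauss}
\E f(w+\Gamma_a)\ge f(w)+\tfrac a2f''(w)\quad\text{for all }w\in\R.
\end{equation}
The r.v.\ $V:=y\tPi_{b/y^2}$ has $\E V=0$, $\E V^2=b$ and $\E V^3=by$, because $\E\tPi_\theta^2=\E\tPi_\theta^3=\theta$. So for $Z=V$ one can take $c=y$, and \eqref{eq:three} becomes
\begin{equation}\label{eq:pois}
\E f(V)\ge f(0)+b\,h(y).
\end{equation}

Integrate \eqref{eq:gauss} with respect to the law of $V$. Then use \eqref{eq:pois} and Jensen's inequality for the convex function $\frac a2f''$:
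\[
\E f(V+\Gamma_a)\ge\E f(V)+\E\big[\tfrac a2f''(V)\big]
\ge f(0)+b\,h(y)+\tfrac a2f''(0).
\]
Since $f''(0)/2=h(0)$, the lemma is proved.
\end{proof}

\end{document}
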